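# The exact range of the infinitary Deligne theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espíndola proved that κ-separable toposes have enough κ-points when $\kappa^{<\kappa}=\kappa$. We prove this for every regular κ and for sites with no limits at all. We deduce that a topos which is a κ-topos for every κ is a presheaf topos, answering a question of Espíndola and Kanalas. For $\kappa^{<\kappa}=\kappa$ we then determine exactly which bounds on the size of the site and the number of covers guarantee enough κ-points. Consistently, any number of covers below $2^\kappa$ is allowed, with $2^\kappa$ arbitrarily large. Allowing $\aleph_2$ covers at $\kappa=\aleph_1$ is equiconsistent with a Mahlo cardinal. The lower bound also answers, for uncountable κ, a question of Schlicht and Sziráki.

## 1. Introduction

Throughout, κ is an infinite regular cardinal, toposes are Grothendieck toposes, and $|C|$ is the number of arrows of a category $C$. A *κ-point* of a topos is a functor to **Set** preserving colimits and limits of size $<\kappa$. A topos has *enough* κ-points if they are jointly conservative.

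A *κ-topos* is a topos with Espíndola's exactness property T, recalled in §2. Since T holds in **Set**, a topos with enough κ-points is a κ-topos. For a set $E$ of families of arrows, $\langle E\rangle_\kappa$ denotes the topology generated by $E$ when transfinite composition of covers is allowed. We define it on arbitrary small categories in §2.

### Previous results

* Makkai and Reyes [MR, Theorem 6.2.4] proved that a countable site with finite limits and countably many generating covers has enough points.
* Espíndola [E] proved that, if $\kappa^{<\kappa}=\kappa$, a κ-topos has enough κ-points when it has a site of size $\le\kappa$ with κ-small limits and at most κ generating covers.
* Espíndola and Kanalas [EK, Theorem 5.4] proved that $\mathrm{Sh}(C,\langle E\rangle_\kappa)$ has enough κ-points if $C$ has κ-small limits, its hom-sets have size $\le\kappa$, and $|E|\le\kappa$.
* Di Liberti and Rogers [DR] extended this to "κ-woven" sites, where the bound κ on generating covers is imposed object by object. They assume only limits of cochains of length $<\kappa$.

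For uncountable κ, all these results require infinitary limits in the site. All allow at most κ generating covers, in total or per object.

The hypotheses of [EK] also hide cardinal arithmetic. If $\kappa^{<\kappa}>\kappa$, then $2^\rho>\kappa$ for some $\rho<\kappa$, so a category with κ-small products and hom-sets of size $\le\kappa$ is a preorder.

### New results

For a topology $J$ containing $E$, consider the following condition. Its object-by-object form is modelled on [DR].

> **(L)** Each object $c$ has a set $W(c)$ of at most κ $J$-covering sieves such that every pullback to $c$ of a sieve generated by a member of $E$ contains a member of $W(c)$.

It holds whenever $|E|\le\kappa$ and all hom-sets have size $\le\kappa$.

**Theorem A.** *Let κ be any regular cardinal, $C$ any small category, and $E$ a set of families in $C$.*

1. *If $J=\langle E\rangle_\kappa$ satisfies (L), then $\mathrm{Sh}(C,J)$ has enough κ-points.*
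2. *If the ordinary Grothendieck topology $J$ generated by $E$ satisfies (L), then $\mathrm{Sh}(C,J)$ has enough κ-points if and only if it is a κ-topos.*

This contains the theorems of [E] and [EK], under either reading of "generated". It is new for uncountable κ.

**Theorem B.** *Let $\mathcal E=\mathrm{Sh}(C,J)$ be a κ-topos, where $(C,J)$ is any small site.*

1. *If $|C|<\kappa$, then $\mathcal E$ has enough κ-points.*
2. *If $|C|\le\lambda$ for an infinite λ with $\lambda^+<\kappa$, then $\mathcal E$ is a presheaf topos.*

*In particular, a topos that is a κ-topos for every κ is a presheaf topos.*

The last assertion answers [EK, Question 3.5]; the localic case was proved there. Example 4.1 shows that $\lambda^+<\kappa$ cannot be weakened to $\lambda<\kappa$.

Give ${}^\kappa2$ the topology whose basic open sets fix fewer than κ coordinates. Define

$$\mathfrak f_\kappa=\text{the least size of a cover of }{}^\kappa2\text{ by closed sets with no subcover of size}\le\kappa .$$

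The cover by singletons shows that this exists and $\kappa^+\le\mathfrak f_\kappa\le2^\kappa$.

**Theorem C.** *Assume $\kappa^{<\kappa}=\kappa$, and let λ and $\mu\ge1$ be cardinals. The following are equivalent.*

1. *$\mathrm{Sh}(C,\langle E\rangle_\kappa)$ has enough κ-points whenever $|C|\le\lambda$ and $|E|\le\mu$.*
2. *Either $\lambda<\kappa$, or $\lambda=\kappa$ and $\mu<\mathfrak f_\kappa$.*

*When (2) fails, there is a counterexample whose site has κ-small limits and whose topos does not even have enough ordinary points.*

Espíndola's theorem lies in the case $\lambda=\mu=\kappa$. The next theorem shows how much further Theorem C can reach.

**Theorem D.**

1. *$\mathfrak f_\omega=\operatorname{cov}(\mathcal M)$, the least number of meagre sets covering the Cantor space.*
2. *Let $\kappa=\kappa^{<\kappa}>\omega$, let $\theta>\kappa$ be Mahlo, and let $\nu=\nu^{<\theta}\ge\theta$. Some $<\kappa$-closed, θ-c.c. forcing makes $\kappa^+=\theta$ and $\mathfrak f_\kappa=2^\kappa=\nu$.*
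3. *If $\kappa=\kappa^{<\kappa}>\omega$ and Jensen's principle $\square_\kappa$ holds, then $\mathfrak f_\kappa=\kappa^+$.*

*Consequently, the following statement is equiconsistent with a Mahlo cardinal: CH holds, and $\mathrm{Sh}(C,\langle E\rangle_{\aleph_1})$ has enough $\aleph_1$-points whenever $|C|\le\aleph_1$ and $|E|\le\aleph_2$.*

Part (1) is folklore, familiar from the omitting types theorem for fewer than $\operatorname{cov}(\mathcal M)$ types. The proof of part (3) also shows that the Mahlo cardinal in a theorem of Schlicht and Sziráki [SS] is necessary for uncountable κ (§7).

We use standard facts about sites [Jo, C2] and forcing [Je] freely.

## 2. κ-topologies on arbitrary categories

A *family* on $c$ is a possibly empty set $U$ of arrows into $c$. We write $\overline U$ for the sieve it generates, and call $U$ a *$J$-cover* if $\overline U\in J$. We write $y$ for the Yoneda embedding, $a$ for sheafification, and $\ell=ay$.

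A *κ-cotree* in a category consists of a rooted tree Γ, a set of maximal nodes called *leaves*, and a contravariant diagram $(X_t)_{t\in\Gamma}$, such that:

* Γ has no linearly ordered subset of type κ, and every nonempty linearly ordered subset has a least upper bound;
* $X_t=\lim_{s<t}X_s$ whenever $t$ has limit height.

The *local family* at a non-leaf $t$ consists of the arrows $X_{t'}\to X_t$ from its immediate successors. The *composite* consists of the arrows $X_t\to X_{\rm root}$ from the leaves. A topos has **property T** if the composite of a κ-cotree is jointly epic whenever all its local families are [E, EK].

We express this on a site without limits by a version of Jech's cut-and-choose game. A *chain of length γ* in $C$ is a functor $\mathbf c:\gamma^{\rm op}\to C$, with objects $c_\alpha$ and arrows $u_{\beta\alpha}:c_\beta\to c_\alpha$. No continuity is required.

A *$J$-strategy* σ assigns a $J$-cover of $c_\alpha$ to each chain of successor length $\alpha+1<\kappa$. A chain *follows* σ if each of its arrows $u_{\alpha+1,\alpha}$ belongs to $\sigma(\mathbf c{\restriction}(\alpha+1))$. It *avoids* a sieve $R$ on $c$ if $c_0=c$ and no $u_{\alpha0}$ lies in $R$. Where we leave a strategy unspecified, it plays the identity cover.

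**Definition 2.1.** A Grothendieck topology $J$ is a *κ-topology* if, for every $J$-strategy σ and every sieve $R\notin J$, some chain of length κ follows σ and avoids $R$.

The largest topology is a κ-topology. So is any intersection $\bigcap J_i$ of κ-topologies: a sieve outside it lies outside some $J_i$, and a strategy for it is a $J_i$-strategy. Hence there is a least κ-topology $\langle E\rangle_\kappa$ in which all members of $E$ are covers. By the transitivity axiom, every Grothendieck topology is an ω-topology.

**Lemma 2.2.**

1. *If $J$ is a κ-topology, then $\mathrm{Sh}(C,J)$ is a κ-topos.*
2. *If $D$ is a small full generating subcategory of a κ-topos $\mathcal E$, the topology $K$ of jointly epic families is a κ-topology on $D$, and $\mathcal E\simeq\mathrm{Sh}(D,K)$.*
3. *If $C$ has κ-small limits, a topology $J$ is a κ-topology if and only if every κ-cotree in $C$ whose local families are $J$-covers has a $J$-cover as its composite.*

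By (3), our $\langle E\rangle_\kappa$ agrees with that of [EK] on the sites considered there.

*Proof.* Let $J$ be a κ-topology, and let $X$ be a κ-cotree of presheaves whose local families are $J$-locally surjective. We show that its composite is locally surjective. Applied to sheaves, this gives (1). Applied to representables, it gives the forward direction of (3).

Fix $x_0\in X_{\rm root}(c)$. Let $R$ be the sieve of those $f$ for which $x_0f$ lifts to a leaf. Along a chain starting at $c$, we attach nodes $t_\alpha$ of height α and sections $x_\alpha\in X_{t_\alpha}(c_\alpha)$, such that $x_\beta$ maps to $x_\alpha u_{\beta\alpha}$.

If $t_\alpha$ is not a leaf, the strategy plays the covering sieve of those $g$ for which $x_\alpha g$ lifts to an immediate successor of $t_\alpha$. A chosen lift for $g=u_{\alpha+1,\alpha}$ defines $(t_{\alpha+1},x_{\alpha+1})$. At a limit δ, put $t_\delta=\sup_{\alpha<\delta} t_\alpha$ and $x_\delta=(x_\alpha u_{\delta\alpha})_{\alpha<\delta}$.

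A chain of length κ following this strategy must reach a leaf $t_\alpha$, and then $u_{\alpha0}\in R$. No such chain avoids $R$, so $R\in J$.

For (2), the equivalence is the comparison lemma. Let σ be a $K$-strategy and $R$ a sieve on $c$, and suppose no chain of length κ follows σ and avoids $R$. Let Γ be the tree of nonempty chains in $D$ of length $<\kappa$ that start at $c$, follow σ, and whose proper nonempty initial segments avoid $R$. The leaves are those that do not avoid $R$. Let $X_t$ be the limit of the chain $t$ in $\mathcal E$.

This is a κ-cotree. At a non-leaf of successor length, the local family is the value of σ. At a node $t$ of limit length, it consists of all arrows from objects of $D$ to $X_t$. Both kinds are jointly epic. By T the composite is jointly epic. It is contained in $R$, so $R\in K$.

For the converse in (3), use the same argument with the tree of those chains that have successor length and use a chosen limit cone at every limit position. Take $X_t$ to be the last object of $t$. All local families are then values of σ. ∎

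## 3. Proof of Theorem A

Obtaining points from chains by bookkeeping is the method of [E] and [EK]. A chain $\mathbf c$ of length κ defines a functor on presheaves,

$$P(X)=\operatorname*{colim}_{\alpha<\kappa}X(c_\alpha).$$

It preserves colimits and, since κ is regular, κ-small limits.

Call $\mathbf c$ *generic* for a family $U$ on $d$ if, for every α and every $f:c_\alpha\to d$, there is $\beta\ge\alpha$ with $fu_{\beta\alpha}\in\overline U$. Equivalently, $P(\overline U)=P(yd)$. It is *$E$-generic* if it is generic for every member of $E$.

**Lemma 3.1.**

1. *An $E$-generic chain is $\langle E\rangle_\kappa$-generic.*
2. *For any topology $J$, a $J$-generic chain defines a κ-point of $\mathrm{Sh}(C,J)$. If every sieve $R\notin J$ is avoided by a $J$-generic chain, there are enough κ-points.*

*Proof.* (1) Let $J_P$ consist of the sieves for which $\mathbf c$ is generic. It contains the maximal sieves and is stable under pullback. Transitivity follows by applying genericity twice. It remains to show that $J_P$ is a κ-topology.

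Put $F=Py$. Given a $J_P$-strategy σ and a sieve $R\notin J_P$ on $d_0$, choose $x_0\in F(d_0)\setminus P(R)$. We build a chain $(d_\xi)_{\xi<\kappa}$ following σ, with compatible elements $x_\xi\in F(d_\xi)$.

At a successor step, lift $x_\xi$ along a member of the family played by σ. At a limit δ, the element

$$(x_\xi)_{\xi<\delta}\in\lim_\xi P(yd_\xi)=P(\lim_\xi yd_\xi)$$

is represented by a cone with some vertex $c_\alpha$. Use this cone, with $d_\delta=c_\alpha$ and $x_\delta$ the class of the identity. The resulting chain avoids $R$, because every $x_\xi$ maps to $x_0\notin P(R)$.

(2) The functor $F$ is flat and $J$-continuous, so $P\cong p\circ a$ for a point $p$ of $\mathrm{Sh}(C,J)$. Thus $p$ is the restriction of $P$ to sheaves, and it preserves κ-small limits.

Let $A\subsetneq X$ be a subsheaf, and take $x\in X(c)\setminus A(c)$. The sieve $R=\{f:xf\in A\}$ does not cover. For a chain avoiding $R$, the class of $x$ lies outside $P(A)$. So the κ-points detect proper subobjects. Applying this to images and diagonals shows that they jointly reflect isomorphisms. ∎

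Given a topology $K$, call a set $Q$ of arrows into $c$ *$K$-dense* if $\{v:uv\in Q\}$ is a $K$-cover for every $u:d\to c$. Covering sieves are $K$-dense, but $Q$ need not be a sieve.

**Lemma 3.2.** *Let $K$ be a κ-topology, and suppose each object $c$ is given $K$-dense sets $Q_{c,i}$ for $i<\kappa$. Every sieve $R\notin K$ is avoided by a chain of length κ such that, for all $\alpha,i<\kappa$, some $u_{\beta\alpha}$ lies in $Q_{c_\alpha,i}$.*

*Proof.* Fix a surjection $\gamma\mapsto(\alpha_\gamma,i_\gamma)$ from κ onto $\kappa\times\kappa$ with $\alpha_\gamma\le\gamma$. Apply Definition 2.1 to the strategy that plays $\{v:u_{\gamma\alpha_\gamma}v\in Q_{c_{\alpha_\gamma},i_\gamma}\}$ at stage γ. ∎

**Proof of Theorem A(1).** Apply Lemma 3.2 to the sieves in $W(c)$. By (L), the resulting chains are $E$-generic. Lemma 3.1 finishes the proof. ∎

**Proof of Theorem A(2).** Necessity was noted in §1. Suppose $\mathcal E=\mathrm{Sh}(C,J)$ is a κ-topos. The topology $J$ need not be a κ-topology, so we take chains in a larger site.

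Choosing isomorphic copies, assume that ℓ is injective on objects, and identify $c$ with $\ell c$. Let $D\subseteq\mathcal E$ be the full subcategory on these objects, with the κ-topology $K$ of Lemma 2.2(2).

For $S\in W(c)$, the map of presheaves $S\to\ell c$ is locally surjective. Hence $\{\ell k:k\in S\}$ is $K$-dense. Given $R\notin K$, Lemma 3.2 provides a chain in $D$ that avoids $R$ and such that, for every α, every $S\in W(c_\alpha)$ satisfies:

$$\text{there are }\beta\ge\alpha\text{ and }k:c_\beta\to c_\alpha\text{ in }S\text{ with }\ell k=u_{\beta\alpha}.\tag{$*_\alpha$}$$

Let $J'$ consist of the sieves $S$ of $C$ such that $f^*S$ satisfies $(*_\alpha)$ for every α and every $C$-arrow $f$ from $c_\alpha$ to the object carrying $S$. It contains the maximal sieves and is stable under pullback.

For transitivity, let $S\in J'$, and suppose $g^*S'\in J'$ for all $g\in S$. Given $f$, choose $k$ with $\ell k=u_{\beta\alpha}$ and $fk\in S$. Then choose $k'$ with $\ell k'=u_{\gamma\beta}$ and $fkk'\in S'$. The arrow $kk'$ witnesses $(*_\alpha)$ for $f^*S'$.

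So $J'$ is a topology. By (L), all members of $E$ are $J'$-covers. Therefore $J\subseteq J'$.

Now let $S''$ be a $K$-covering sieve on $d$, and let $f:c_\alpha\to d$ be any $D$-arrow. Jointly epic families of sheaves are locally surjective, so $\{k\in C:f\circ\ell k\in S''\}$ is a $J$-covering sieve on $c_\alpha$. It satisfies $(*_\alpha)$, so some $fu_{\beta\alpha}$ lies in $S''$. The chain is thus $K$-generic, and Lemma 3.1(2) applies to $(D,K)$. ∎

## 4. Proof of Theorem B

If $\kappa=\omega$, only (1) is at issue. Then $C$ and $J$ are finite and Theorem A applies. So assume $|C|\le\lambda<\kappa$ with λ infinite.

**Step 1: a full generating subcategory of size at most λ.** Let $X=aZ$, where the presheaf $Z$ has at most λ elements. Each element $z\in Z(d)$ determines a *basic* subobject of $X$, the image of $\ell d\to X$. Every subobject of $X$ is a union of basic ones.

Call an object *supercompact* if it is not the union of its proper subobjects. A supercompact subobject of $X$ is necessarily basic.

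Consider the tree of strictly decreasing sequences $(A_\xi)_{\xi\le\alpha}$ of subobjects, with $A_0=X$, with intersections at limits, and with $A_\xi$ not supercompact for $\xi<\alpha$. Attach $A_\alpha$ to this node, and call the node a leaf if $A_\alpha$ is supercompact.

Each successor step loses a basic subobject, so there is no branch of length κ. The local families are jointly epic by the definition of supercompactness. By T, the object $X$ is the union of its supercompact subobjects.

Let $D$ be the full subcategory on the supercompact subobjects of the sheaves $\ell c$. It generates $\mathcal E$ and has at most λ objects. An arrow $A\to B$ of $D$ is determined by its graph. This graph is a subobject of some $\ell c\times\ell d=a(yc\times yd)$. It is isomorphic to $A$, hence supercompact, hence basic. Therefore $|D|\le\lambda$.

**Step 2: enough κ-points.** The topology $K$ on $D$ is a κ-topology by Lemma 2.2(2).

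An intersection of covering sieves $S_i$ $(i<\lambda)$ on one object is covering. Indeed, no chain of length κ avoids it while following the strategy that plays $u_{i0}^*S_i$ at each stage $i<\lambda$.

Since $|D|\le\lambda$, the intersection of all covering sieves on $d$ is an intersection of at most λ of them. So $d$ has a least covering sieve, and (L) holds with $E=K$. Theorem A(1) now proves (1).

**Step 3: representability.** Assume $\lambda^+<\kappa$. Let $p$ be a κ-point, and put $F=p{\restriction}D$.

Every κ-small diagram in the category of elements of $F$ has a cone. To see this, form the limit $L$ of the underlying diagram in $\mathcal E$, cover $L$ by objects of $D$, and lift the given element of $p(L)$.

At most λ arrows leave any object of the category of elements. If that category had $\lambda^+$ distinct objects, the discrete diagram on them would have no cone. So it has size at most λ, and its identity functor has a cone, with vertex $(d,x)$ say.

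The legs of this cone form a natural section of the map $D(d,-)\to F$ given by $x$. Thus $F$ is the retract of $D(d,-)$ determined by an idempotent $e$ of $d$. Split $e$ in $\mathcal E$, obtaining an object $Q$. For a sheaf $X$, the set $p(X)\cong X\otimes_DF$ is the corresponding retract of $X(d)$. Hence $p\cong\mathcal E(Q,-)$.

By Step 2, these objects $Q$ form a strong generator. It is essentially small, since each $Q$ is a retract of an object of $D$. Each $\mathcal E(Q,-)$ preserves colimits. By Bunge's theorem [Ke, Theorem 5.26], a cocomplete category with such a generator is a presheaf category. ∎

**Example 4.1.** *There is an $\aleph_1$-topos with a countable site that is not a presheaf topos.*

Let $I$ be the set of computable injections $\omega\to\omega$ with computable, coinfinite range. Let $M=I\cup\{\mathrm{id}\}$, a monoid under composition, and let $C=M^{\rm op}$, with single object $*$.

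We use the following extension property. Let $m\in M$ and $f\in I$, and let $B\supseteq\operatorname{ran}f$ be computable and coinfinite, with $B\setminus\operatorname{ran}f$ infinite. Then there is $g\in I$ with $gm=f$, $\operatorname{ran}g\subseteq B$, and $B\setminus\operatorname{ran}g$ infinite. To construct it, put $g=fm^{-1}$ on $\operatorname{ran}m$, and send the remaining numbers in order to every second element of $B\setminus\operatorname{ran}f$.

It follows that the only sieves are $\emptyset$, $I$ and $M$, and that the nonempty ones form the atomic topology. Iterating the extension property with $B$ fixed gives a cone on every chain of length ω, hence on every chain of countable limit length. Every strategy can therefore be followed for $\omega_1$ steps. So the topology is an $\aleph_1$-topology, and its topos is an $\aleph_1$-topos.

This topos is Boolean and two-valued. If it were a presheaf topos, it would be the topos of $G$-sets for a group $G$, and all its points would be isomorphic.

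Take chains of lengths ω and $\omega_1$ whose successor arrows all lie in $I$. Both are generic, so both define points. In the colimit $P(\ell*)=P(y*)$, the transition maps $M\to M$ are injective and not surjective. So $P(\ell*)$ is countable for the first chain and uncountable for the second, and the two points are not isomorphic. ∎

This topos is two-valued and is not **Set**, so it is not localic. When CH fails it therefore has no site satisfying the hypotheses of [E] or [EK] at $\kappa=\aleph_1$, while Theorem A applies to it.

## 5. Proof of Theorem C

### (2) implies (1)

If $\lambda<\kappa$, use Lemma 2.2(1) and Theorem B. So suppose $|C|\le\kappa$ and $|E|<\mathfrak f_\kappa$, and fix a sieve $R\notin\langle E\rangle_\kappa$.

Identify a chain of length κ with the set of triples $(\beta,\alpha,u_{\beta\alpha})$. It is then a point of ${}^A2\cong{}^\kappa2$, where

$$A=\{(\beta,\alpha,u):\alpha\le\beta<\kappa,\ u\text{ an arrow of }C\}.$$

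A point of ${}^A2$ is a chain avoiding $R$ exactly when it satisfies the following κ open conditions. Each pair $(\beta,\alpha)$ carries some arrow, and no finite set of triples violates uniqueness, functoriality or avoidance.

Genericity for a family $U$ on $d$ adds at most κ open conditions, one for each α and each arrow $f$ into $d$. The condition says that, if $c_\alpha=\operatorname{dom}f$, then some triple $(\beta,\alpha,u)$ with $fu\in\overline U$ is present.

Altogether there are fewer than $\mathfrak f_\kappa$ open conditions. Any κ of them involve at most κ members of $E$. These members have at most κ pullbacks to each object, so Lemma 3.2 gives a chain satisfying those κ conditions.

By the definition of $\mathfrak f_\kappa$, applied to the complements, all the conditions have a common solution. This is an $E$-generic chain avoiding $R$. Apply Lemma 3.1.

### A counterexample with $|C|=\kappa$ and $|E|\le\mathfrak f_\kappa$

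Let $\mathcal F$ be a closed cover of ${}^\kappa2$ of size $\mathfrak f_\kappa$ with no subcover of size $\le\kappa$. For $s\in{}^{<\kappa}2$ put $N_s=\{x:s\subseteq x\}$.

Let $C$ be the poset consisting of the sets $N_s$ and $\emptyset$, ordered by inclusion. It has size κ and has κ-small limits. Let $E$ consist of the empty family on $\emptyset$ and the following families on the top element:

$$\{N_s:s\in{}^\alpha2\}\quad(\alpha<\kappa),\qquad U_F=\{N_s:N_s\cap F=\emptyset\}\quad(F\in\mathcal F).$$

A point of $\mathrm{Sh}(C,\langle E\rangle_\kappa)$ gives a proper filter in $C$ meeting all the displayed families. This filter consists of the basic neighbourhoods of some $x$, and $x$ lies in no $F\in\mathcal F$. That is impossible, so the topos has no points.

It remains to show that the topos is nontrivial. Let $J^*$ be the union of the topologies $\langle E'\rangle_\kappa$ for $E'\subseteq E$ with $|E'|\le\kappa$. Any κ members of $J^*$ lie in one of these topologies. An instance of transitivity involves at most κ sieves, and a strategy has at most $\kappa^{<\kappa}=\kappa$ values. Hence $J^*$ is a κ-topology, and so $J^*=\langle E\rangle_\kappa$.

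For each such $E'$, choose $x$ outside every $F$ with $U_F\in E'$. The chain $(N_{x\restriction\alpha})_{\alpha<\kappa}$ is $E'$-generic. By Lemma 3.1(1), the empty sieve on the top element is not in $\langle E'\rangle_\kappa$. It is therefore not in $J^*$, and the topos is nontrivial.

### A counterexample with $|C|=\kappa^+$ and $|E|=1$

We adapt the classical counterexample to omitting types in uncountable languages. Let $\mathbb Q$ be the poset of partial injections from $\kappa^+$ to κ of size $<\kappa$, ordered by reverse inclusion.

The dense topology on $\mathbb Q$ is a κ-topology. Given a sieve $R$ that is not dense below $p_0$, choose $q_0\le p_0$ incompatible with every member of $R$. Follow a strategy while keeping an auxiliary decreasing sequence $q_\alpha\le p_\alpha$. Choose $p_{\alpha+1}$ in the family played, compatible with $q_\alpha$, and let $q_{\alpha+1}$ be a common extension. At limits put $p_\delta=q_\delta=\bigcup_{\alpha<\delta}q_\alpha$. The chain $(p_\alpha)$ avoids $R$.

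So the sheaves on $\mathbb Q$ form a nontrivial κ-topos $\mathcal B$. Let $N=\coprod_{i<\kappa}1$ in $\mathcal B$, with injections $e_i$. For each $\xi<\kappa^+$, the conditions $\{(\xi,i)\}$, $i<\kappa$, form a maximal antichain, and so define a section $g_\xi:1\to N$. Injectivity of the conditions implies that the equalizer of $g_\xi$ and $g_\eta$ is initial when $\xi\ne\eta$.

Close the arrows $e_i$ and $g_\xi$ under identities, composition, chosen κ-small limit cones, and mediating arrows. Since $(\kappa^+)^{<\kappa}=\kappa^+$, this gives a subcategory $C\subseteq\mathcal B$ of size $\kappa^+$ with κ-small limits, computed as in $\mathcal B$. Let $E$ consist of the single family $\{e_i:i<\kappa\}$.

By Lemma 2.2(3), the families that are jointly epic in $\mathcal B$ define a κ-topology on $C$. It contains $\langle E\rangle_\kappa$. Let $R$ be the sieve on $1$ of arrows whose domain is initial in $\mathcal B$. Then $R\notin\langle E\rangle_\kappa$, so $aR$ is a proper subobject of $1$ in $\mathrm{Sh}(C,\langle E\rangle_\kappa)$.

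Every point of this topos sends $\ell N$ to a set of size at most κ. It therefore identifies two of the $g_\xi$, sends their equalizer to a nonempty set, and sends $aR$ to $1$. So there are not enough points. ∎

## 6. Proof of Theorem D

### The countable case

By Baire's theorem, a cover of ${}^\omega2$ by closed nowhere dense sets has no countable subcover. Thus $\mathfrak f_\omega\le\operatorname{cov}(\mathcal M)$.

Conversely, let $\mathcal F$ be a closed cover with no countable subcover. Remove all basic open sets that are covered by countably many members of $\mathcal F$. The remainder $Y$ is nonempty and closed, and each $F\cap Y$ is nowhere dense in $Y$. As these sets cover $Y$, it has no isolated points and is a Cantor space. Hence $|\mathcal F|\ge\operatorname{cov}(\mathcal M)$. This proves (1).

### Making $\mathfrak f_\kappa$ large

From now on $\kappa=\kappa^{<\kappa}>\omega$. The closed subsets of ${}^\kappa2$ are the sets $[T]$ of cofinal branches of downward closed sets, or *trees*, $T\subseteq{}^{<\kappa}2$.

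An *escape* from a set $\mathcal T$ of trees is a monotone map $h:{}^{<\kappa}\kappa\to{}^{<\kappa}2$ such that, for each $T\in\mathcal T$, every $t$ has an extension $t'$ with $h(t')\notin T$. We use the following observation twice.

> **(†)** If $g\in{}^\kappa\kappa$ is generic for ${}^{<\kappa}\kappa$ over a model containing $\mathcal T$ and an escape $h$ from it, then any $x\in{}^\kappa2$ extending $\bigcup_\alpha h(g{\restriction}\alpha)$ lies in no $[T]$ with $T\in\mathcal T$.

**Lemma 6.1.** *Suppose a condition in a $<\kappa$-closed forcing forces that $\dot x\in{}^\kappa2$ is a branch of no member of $\mathcal T$. Then the ground model contains an escape from $\mathcal T$.*

*Proof.* We define $h(t)$ together with decreasing conditions $q_t$ forcing $h(t)\subseteq\dot x$. Start with the given condition and $h(\emptyset)=\emptyset$. At limits, take unions and lower bounds.

Given $t$, let $h(t^\frown i)$, $i<\kappa$, list all $s\supseteq h(t)$ that some extension of $q_t$ forces to be an initial segment of $\dot x$. Repetitions are allowed. Let $q_{t^\frown i}$ be such an extension.

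The forcing adds no sequences of length $<\kappa$. So for each $T\in\mathcal T$, one of the listed sequences lies outside $T$. ∎

We now prove (2) by reflection to an inaccessible cardinal; compare the use of a Mahlo cardinal in [SS]. Let

$$\mathbb P=\operatorname{Col}(\kappa,{<}\theta)\times\operatorname{Add}(\kappa,\nu).$$

View it as the product, with supports of size $<\kappa$, of the posets ${}^{<\kappa}\xi$ for $\kappa\le\xi<\theta$ and of ν copies of ${}^{<\kappa}\kappa$. It is $<\kappa$-closed and θ-c.c., and it forces $\kappa^{<\kappa}=\kappa$, $\kappa^+=\theta$ and $2^\kappa=\nu$.

Let $G$ be generic. Suppose that in $V[G]$ the sets $[T_j]$, $j<\mu$, cover ${}^\kappa2$, where $\theta\le\mu<\nu$. We must find a subcover of size κ.

First, *$V[G]$ contains no escape from $\{T_j:j<\mu\}$.* By the chain condition, such an escape and the sequence $(T_j)$ would have names involving at most μ coordinates. Some copy of ${}^{<\kappa}\kappa$ would be unused, and (†) would produce an uncovered point.

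In $V$, take a large regular χ and $M\prec H(\chi)$ containing $\kappa,\theta,\mu,\mathbb P$ and a name $\dot T$ for the sequence, such that

$$\alpha=M\cap\theta\text{ is inaccessible},\qquad |M|=\alpha,\qquad {}^{<\alpha}M\subseteq M .$$

To obtain $M$, build a continuous elementary chain $(M_\xi)_{\xi<\theta}$ of models of size $<\theta$, with $\xi\subseteq M_\xi$ and ${}^{\le\xi}M_\xi\subseteq M_{\xi+1}$. For club many α we have $M_\alpha\cap\theta=\alpha=|M_\alpha|$. Since θ is Mahlo, one such α is inaccessible.

The poset $\mathbb P_0=\mathbb P\cap M$ is the subproduct on the coordinates in $M$. It is α-c.c. by the Δ-system lemma. Put $V_0=V[G\cap\mathbb P_0]$. Then $V[G]$ is a $<\kappa$-closed forcing extension of $V_0$.

Every maximal antichain of $\mathbb P$ that belongs to $M$ has size $<\theta$, so it is contained in $\mathbb P_0$. This has two consequences.

* The family $\mathcal T_0=\{T_j:j\in M\cap\mu\}$ belongs to $V_0$. For $j\in M$, each statement $s\in\dot T_j$ is decided by such an antichain.
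* Every ordinal with a $\mathbb P$-name in $M$ belongs to $M$.

Suppose the sets $[T]$, $T\in\mathcal T_0$, fail to cover ${}^\kappa2$ in $V[G]$. Lemma 6.1, applied in $V_0$, gives an escape $h\in V_0$ from $\mathcal T_0$. By the α-c.c., $h$ has a nice $\mathbb P_0$-name of size $<\alpha$, and this name belongs to $M$.

We saw that $h$ is not an escape from the whole family. The least $j$ witnessing this has a name in $M$, so $j\in M$. This contradicts the choice of $h$.

Thus $\mathcal T_0$ gives a subcover, of size at most $|\alpha|=\kappa$ in $V[G]$. This proves (2).

### Square makes $\mathfrak f_\kappa$ small

A *partial square of height* $\gamma<\kappa^+$ is a sequence $\mathbf D=(D_\xi)_{\xi\le\gamma}$ such that:

* $D_\xi$ is a closed cofinal subset of ξ of order type at most κ;
* $D_\xi\cap\eta=D_\eta$ whenever $\eta<\xi$ is a limit point of $D_\xi$.

For successor ξ, cofinal means containing $\xi-1$. The principle $\square_\kappa$ provides a sequence $\mathbf C=(C_\xi)_{\xi<\kappa^+}$ with these two properties, where we put $C_0=\emptyset$ and $C_{\xi+1}=\{\xi\}$.

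**Coding.** Let $\Lambda={}^{<\omega}\kappa$, and write concatenation as juxtaposition. We work in ${}^{\Lambda\times\Lambda}2\cong{}^\kappa2$.

Given $\mathbf D$ and $i<\kappa$, let $d_\xi(i)$ be the $i$-th element of $D_\xi$ if there is one, and ξ otherwise. Define $v:\Lambda\to\gamma+1$ by

$$v(\emptyset)=\gamma,\qquad v(ti)=d_{v(t)}(i).$$

The map $v$ is onto. To reach η, repeatedly pass from $\xi>\eta$ to $\min(D_\xi\setminus\eta)$, as in Todorčević's walks [To]. This descent reaches η in finitely many steps.

The *code* of $\mathbf D$ is the preorder

$$z(\mathbf D)=\{(s,t):v(s)\le v(t)\}.$$

Its rank function is $v$, so it determines $\mathbf D$. For any $z\subseteq\Lambda\times\Lambda$, put $z^t=\{(s,s'):(ts,ts')\in z\}$. Then

$$z(\mathbf D)^t=z\big(\mathbf D{\restriction}(v(t)+1)\big).\tag{‡}$$

**Claim 1.** *The set $Y$ of codes is an intersection of κ open sets.*

Write ⪯ for a relation $z$, and write ≺ and ∼ for its strict part and associated equivalence. Codes satisfy the following for all $s,t\in\Lambda$ and $i,j<\kappa$.

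1. ⪯ is a total preorder with no infinite strictly descending sequence.
2. If $s\sim t$, then $si\sim ti$.
3. If $i<j$, then $ti\preceq tj\preceq t$, and $ti\prec tj$ unless $ti\sim t$.
4. If $j$ is a limit and $s\prec tj$, then $s\prec ti$ for some $i<j$.
5. If $s\prec t$, then $s\preceq ti\prec t$ for some $i$.
6. If $j$ is a limit, $tj\prec t$ and $i\le j$, then $tji\sim ti$.

Conversely, assume these conditions. By 1 and 3, the rank function $v$ maps Λ onto $\gamma+1$, where $\gamma=v(\emptyset)<\kappa^+$. By 2, the equation $d_{v(t)}(i)=v(ti)$ defines functions $d_\xi$. By 3 and 4, each $d_\xi$ is continuous and increases strictly until it reaches ξ, if it ever does.

Put $D_\xi=\operatorname{ran}(d_\xi)\cap\xi$. It is cofinal in ξ by 5, and then closed by continuity. Condition 6 gives coherence. So $z=z(\mathbf D)$.

Well-foundedness is the conjunction, over the $\kappa^\omega=\kappa$ sequences $(t_n)$, of the open conditions "$t_{n+1}\not\prec t_n$ for some $n$". The other requirements have κ instances, each a disjunction of conditions on finitely many coordinates. This proves Claim 1.

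Call a partial square $\mathbf D$ of height γ a *deviation* if $D_\xi=C_\xi$ for all $\xi<\gamma$, but $D_\gamma\ne C_\gamma$.

**Claim 2.** *A deviation of height γ is determined by $\mathbf C$ and countably many ordinals below γ. Hence there are at most $\kappa^+$ deviations.*

If γ has uncountable cofinality, then $D_\gamma$ and $C_\gamma$ have cofinally many common limit points. Coherence makes them equal, so there is no deviation of height γ.

Otherwise there are two cases. If $D_\gamma$ has a largest limit point $\eta<\gamma$, or has none (put $\eta=0$), then $D_\gamma$ is the union of $C_\eta$ and a countable set. In the remaining case its limit points are cofinal in γ, and $D_\gamma=\bigcup_nC_{\eta_n}$ for some sequence $(\eta_n)_{n<\omega}$. There are thus at most $\kappa^\omega=\kappa$ possibilities for each γ. This proves Claim 2.

**The cover.** Put $z_\gamma=z(\mathbf C{\restriction}(\gamma+1))$. Let $\mathcal F_\square$ consist of:

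* the complements of the κ open sets from Claim 1;
* the singletons $\{z_\gamma\}$, for $\gamma<\kappa^+$;
* the closed sets $\{z:z^t=z(\mathbf D)\}$, for $t\in\Lambda$ and $\mathbf D$ a deviation.

These $\kappa^+$ closed sets cover the space. Indeed, a partial square is either an initial segment of $\mathbf C$ or has an initial segment that is a deviation. In the latter case, (‡) and the surjectivity of $v$ put its code in a set of the third kind.

No $z_\gamma$ lies in a set of the first kind. By (‡), none lies in a set of the third kind. The $z_\gamma$ are distinct, so every subcover contains all $\kappa^+$ singletons. This proves (3).

### The equiconsistency

We use Jensen's theorem [Jn]: for regular uncountable κ, if $\square_\kappa$ fails then $\kappa^+$ is Mahlo in $L$.

By Theorem C, the final statement of Theorem D is equivalent to CH together with $\mathfrak f_{\aleph_1}>\aleph_2$. By (3) and Jensen's theorem, it implies that $\aleph_2$ is Mahlo in $L$.

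Conversely, a Mahlo cardinal θ remains Mahlo in $L$. Applying (2) there, with $\kappa=\aleph_1$ and $\nu=\theta^+$, gives a model of CH and $\mathfrak f_{\aleph_1}=\aleph_3$. ∎

## 7. An application to the open dihypergraph dichotomy

The dichotomy $\mathsf{ODD}^\kappa_\kappa({}^\kappa2)$ of [SS] says that, for every box-open set $H$ of nonconstant κ-sequences in ${}^\kappa2$, one of the following holds.

* The space ${}^\kappa2$ is a union of κ *independent* sets, that is, sets containing no sequence from $H$.
* There is a continuous $f:{}^\kappa\kappa\to{}^\kappa2$ such that $(f(x_i))_{i<\kappa}\in H$ whenever some $t$ satisfies $t^\frown i\subseteq x_i$ for all $i$.

Schlicht and Sziráki prove this, and its analogue for all sets definable from a κ-sequence of ordinals, after collapsing a Mahlo cardinal. They leave open whether the Mahlo cardinal is necessary [SS, §1]. For uncountable κ, it is.

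**Corollary 7.1.** *If $\kappa=\kappa^{<\kappa}>\omega$ and $\mathsf{ODD}^\kappa_\kappa({}^\kappa2)$ holds, then $\square_\kappa$ fails. Hence $\kappa^+$ is Mahlo in $L$.*

*Proof.* Suppose $\square_\kappa$ holds, and identify $\Lambda\times\Lambda$ with κ. Each member of $\mathcal F_\square$ is defined by forbidding a list of finite patterns. Represent it by the tree of sequences containing none of those patterns, and let $\mathcal T$ be the set of these trees.

Forcing with ${}^{<\kappa}\kappa$ preserves $\kappa^+$ and adds no sequences of ordinals of length $<\kappa$. By Claim 2 it adds no deviations. So the construction of $\mathcal F_\square$ in the extension yields the same $\mathcal T$, whose branch sets still cover. By (†), there is no escape from $\mathcal T$.

Let $H$ be the set of sequences $(y_i)_{i<\kappa}$ such that $\{y_i{\restriction}i:i<\kappa\}$ is contained in no $T\in\mathcal T$. It is box-open, since membership depends only on the restrictions $y_i{\restriction}i$. It contains no constant sequence, since the sets $[T]$ cover.

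Let $A$ be a nonempty independent set. Choose $y_i\in A$ such that every proper initial segment of a member of $A$ is an initial segment of some $y_i{\restriction}i$. This sequence is not in $H$, so $A\subseteq[T]$ for some $T\in\mathcal T$. As $\mathcal F_\square$ has no subcover of size κ, the first alternative fails.

Let $f$ witness the second alternative. Define $h(t)$ to be the longest $s$, of length at most that of $t$, such that $s\subseteq f(x)$ for all $x\supseteq t$. Then $h$ is monotone.

Given $t$ and $T\in\mathcal T$, choose $x_i\supseteq t^\frown i$ for each $i<\kappa$. Some $f(x_i){\restriction}i$ lies outside $T$. By continuity, $h(t')\notin T$ for a sufficiently long initial segment $t'$ of $x_i$. So $h$ is an escape from $\mathcal T$, a contradiction. ∎
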